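\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\su}{\subseteq}
\newcommand{\hc}{\widehat c}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Multiple points of eversions of the six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every eversion of $S^6$ in $\R^7$ has a sextuple point, and that some eversion has no
point of higher multiplicity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An eversion of $S^n$ is a regular homotopy in $\R^{n+1}$ from the inclusion to its mirror image.
By Smale's classification \cite{sm}, the only spheres of positive dimension that can be everted are $S^2$ and $S^6$.
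Max and Banchoff \cite{mb} proved that every eversion of $S^2$ has a quadruple point, because in a generic eversion the
number of such points is odd. Other proofs appear in \cite{hu},\cite{no}.
In a generic eversion of $S^6$ as many as eight sheets may meet, and a conjecture of Freedman \cite{fr}, studied further
in \cite{ko}, would have forced them to do so. Eccles \cite{ec} disproved the conjecture:
a generic closed oriented hypersurface in $\R^8$ has an even number of 8-fold points. So the parity argument
does not carry over to $S^6$, as is noted in \cite{me}. Carter \cite{ca} showed that when this number is even,
the 8-fold and 7-fold points can be removed by surgery. Surgery changes the underlying manifold, however,
and these results leave open how many sheets must meet when $S^6$ is turned inside out.

We show that the answer is six. The lower bound comes from a homology class of order 8 in the symmetric
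groups, and holds for every oriented hypersurface in $\R^8$ of Hopf invariant one.
The upper bound is obtained by converting a hypersurface in $\R^8$ into a regular homotopy, with control of the
multiplicity.

Section \ref{state} states the results and lists the classical theorems that we use.
Section \ref{lower} gives the lower bound (Theorem \ref{odd}).
In Section \ref{thin} we show that handles of index at most 4 can be carried along a regular homotopy without creating
7-fold points. In Section \ref{split} we construct a regular homotopy that turns a certain 6-manifold inside out,
and in Section \ref{prf} we replace this manifold by the sphere, which completes the proof of Theorem \ref{main}.
The cohomological computation needed for the lower bound is left to Section \ref{van}.

\section{Definitions and statement of results}\label{state}

Manifolds and immersions are smooth. We write $\iota:S^6\to\R^7$ for the inclusion. Since $-1$ reverses the orientation
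of $\R^7$, an eversion of $S^6$ may be taken to run from $\iota$ to $-\iota$.

\begin{dfn}
The \emph{multiplicity} of a map is the largest number of preimages of a point.
The multiplicity of a regular homotopy $f_t$ is the largest multiplicity of any $f_t$.
\end{dfn}

No genericity is assumed. We will often use the following fact, which holds because immersions are locally injective:
if an immersion has multiplicity at most $k$ on a compact set, then it and all $C^1$-close maps have multiplicity
at most $k$ on a neighborhood of that set.

\begin{thm}\label{main}
Every eversion of $S^6$ has multiplicity at least 6, and there is an eversion of $S^6$ of multiplicity exactly 6.
\end{thm}

An immersion of a closed oriented 7-manifold in $\R^8$ gives it a stable framing, and so represents an element of the
stable stem $\pi_7^s=\Z/240$. We call the element, and the immersion, \emph{odd} if the element is not divisible by 2.
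These are the elements of Hopf invariant one.

\begin{thm}\label{odd}
Every odd immersion in $\R^8$ has multiplicity at least 6.
\end{thm}

The construction of the eversion uses the following known results.

\begin{enumerate}
\item[(I)] \cite{sm},\cite{hi},\cite{ph}. Let the 7-manifold $U$ be obtained from $U_0$ by attaching handles of index at
most 6. Given an immersion $U\to\R^7$, every regular homotopy of its restriction to $U_0$ extends to $U$.
Extensions to $U$ of an immersion $U_0\to\R^7$ correspond, up to regular homotopy rel $U_0$, to extensions of the induced
trivialization of $TU_0$, up to homotopy rel $U_0$.

\item[(II)] \cite{wa}. If $C$ is a connected 7-dimensional cobordism from $M$ to $M'$, and $(C,M')$ is 2-connected, then
$C$ is obtained from $M\times[0,1]$ by attaching handles of index at most 4.

\item[(III)] \cite{km}, Lemma 5.6. For a closed 7-manifold $W$ let
$$\kappa(W)=\sum_{i=0}^3\dim H_i(W;\Z/2)\pmod 2.$$
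If $X$ is a compact stably parallelizable 8-manifold, then $\kappa(\pa X)\equiv\chi(X)$, the mod 2 intersection form
of $X$ being alternating. Thus a \emph{framed} surgery, one for which a given stable framing extends over the trace,
changes $\kappa$.

\item[(IV)] \cite{km}, Theorem 6.6 with its proof, and Section 7. A 2-connected framed 7-manifold with boundary $S^6$
can be made contractible by framed surgeries on disjoint 3-spheres. The group of homotopy 7-spheres is finite cyclic,
generated by the boundary of a parallelizable manifold consisting of $D^8$ and eight 4-handles.
\end{enumerate}

\section{Sextuple points}\label{lower}

We first cap off an eversion, as was done for $S^2$ in \cite{hu}.

\begin{lemma}\label{cap}
An eversion of $S^6$ of multiplicity $k$ yields an odd immersion $S^7\to\R^8$ of multiplicity at most $k$.
\end{lemma}

\begin{proof}
We may assume that the eversion $f_t$ is smooth in $t$ and stationary near its ends. Close up the immersion
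$(x,t)\mapsto(f_t(x),t)$ by a round cap below and a round cap above, obtaining $f:S^7\to\R^8$.
Let $\nu$ be the unit normal of $f$ that points outward on the lower cap. It points inward on the upper cap, and between
the caps it is never vertical. So $\nu$ misses the upward vector $e_8$, and has degree 0.

Let $\varphi(x)\in GL_8^+(\R)$ be equal to $df_x$ on $T_xS^7$ and send $x$ to $\nu(x)$. Then $f$ represents the stable
class of $\pm J(\varphi)\in\pi_{15}(S^8)$. The map $(x,y)\mapsto\varphi(x)y/|\varphi(x)y|$ on $S^7\times S^7$ has
bidegree $(d,1)$ for some $d$, and restricts to $\nu$ on the diagonal. Hence $d=-1$.
Its Hopf construction is $J(\varphi)$, which therefore has Hopf invariant $\pm1$.
\end{proof}

For the rest of this section, integral homology and cohomology are localized at 2.
Let $\rho$ be the permutation representation of $\Sigma_n$ on $\R^n$, and let
$c=c_4(\rho\otimes\C)\in H^8(B\Sigma_n)$. The class $c$ is the Bockstein of a unique homomorphism
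$$\hc:H_7(B\Sigma_n)\to\Q/\Z_{(2)},$$
and these homomorphisms are compatible as $n$ grows. Let $Q_0S^0$ be the base component of $\Omega^\infty S^\infty$.
By the Barratt--Priddy--Quillen theorem \cite{bp}, $H_*(Q_0S^0)=H_*(B\Sigma_\infty)$. So an element
$\gamma\in\pi_7^s=\pi_7(Q_0S^0)$ has a Hurewicz image $\tau\in H_7(B\Sigma_\infty)$.
The relation between $\hc$ and the $e$-invariant in the next proof goes back to Quillen \cite{qu}.

\begin{lemma}\label{order}
If $\gamma$ is odd, then $4\hc(\tau)\neq0$.
\end{lemma}

\begin{proof}
Let $X=Q_0S^0\cup_\gamma D^8$. The evaluation map $\Sigma^\infty Q_0S^0\to S^0$ extends to a stable map
$X\to S^0\cup_\gamma D^8$ of degree one on $D^8$. The target carries a complex $K$-theory class with Chern character
$1+\epsilon u$, where $u$ is dual to $D^8$ and $\epsilon\in\Q$ represents the complex $e$-invariant of $\gamma$.
This invariant is injective on $\pi_7^s$ \cite{ad}, so $\epsilon$ has order 16 in $\Q/\Z_{(2)}$.

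The pullback $\xi\in\widetilde K(X)$ of this class restricts to $\rho\otimes\C-n$ on $B\Sigma_n$.
Since $X$ is rationally an 8-sphere, $c_4(\xi)=-6\,ch_4(\xi)=-6\epsilon u$ in rational cohomology.
Choose an integral cocycle $z$ for $c_4(\xi)$, and a rational cochain $b$ with $\delta b=z$ on $Q_0S^0$.
Then $b$ represents $\hc$. The cocycle $z-\delta b$ is supported on $D^8$, where its value is $z(D^8)-b(\tau)$.
Hence $\hc(\tau)=6\epsilon$, which has order 8.
\end{proof}

Let $j:H_7(B\Sigma_n)\to H_7(B\Sigma_8)$ be the transfer to $\Sigma_8\times\Sigma_{n-8}$ followed by projection.
In terms of coverings, $j$ replaces an $n$-sheeted covering by the sum of all choices of eight of its sheets.

\begin{lemma}\label{transfer}
For $n\geq15$ and every $\tau\in H_7(B\Sigma_n)$ we have $4\hc(j\tau)=4\hc(\tau)$.
\end{lemma}

\begin{proof}
By \cite{na}, $H_7(B\Sigma_{15})\to H_7(B\Sigma_n)$ is onto, and $\Sigma_8\times\Sigma_7$ has odd index in
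$\Sigma_{15}$. The reduced homology of $\Sigma_7$ is killed by 4, since this holds for its Sylow 2-subgroup,
the product of $\Z/2$ and the dihedral group of order 8. By the K\"unneth formula, $\tau=i_*x+y$, where
$x\in H_7(B\Sigma_8)$, $i$ is the inclusion, and $4y=0$.

The $n$-sheeted covering of $B\Sigma_8$ is the union of the standard 8-sheeted covering and $n-8$ trivial sheets.
In the sum $ji_*x$, the standard eight sheets contribute $x$. Every other choice includes a trivial sheet, so its
contribution comes from $B\Sigma_7$. Thus $4j\tau=4x$, while $4\hc(\tau)=4\hc(x)$.
\end{proof}

Let $\Delta$ be the 4-skeleton of the 7-simplex, that is,
$$\Delta=\Big\{x\in\R^8 \ :\ x_i\geq0,\ \ \sum x_i=1,\ \text{ at most five }x_i\text{ are nonzero}\Big\}.$$
The group $\Sigma_8$ acts on $\Delta$. Equivariant homology and cohomology will mean those of the Borel construction.

\begin{lemma}\label{lift}
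Suppose $\gamma$ is represented by an immersion of multiplicity at most 5. Then for large $n$ its Hurewicz image is
represented by some $\tau\in H_7(B\Sigma_n)$ for which $j\tau$ lies in the image of
$H_7^{\Sigma_8}(\Delta)\to H_7(B\Sigma_8)$.
\end{lemma}

\begin{proof}
Let $E$ be the space of finite subsets of $\R^\infty$ with labels in $[0,1]$, in which a point disappears when its
label becomes 0. Let $F$ be the similar space in which points disappear at both 0 and 1, and let $F_k\su F$ consist
of the configurations of at most $k$ points. Then $F\simeq\Omega^\infty\Sigma^\infty S^1$ \cite{se}.

Thicken the given immersion of $W$ to an immersion $W\times[0,1]\to\R^8$ of multiplicity at most 5, and embed $W$ in
$\R^\infty$. Assigning to each point of $\R^8$ its preimage, regarded as a labelled subset of $W$, defines a map
$g:S^8\to F_5$. By \cite{ks}, the class of $g$ in $\pi_8(F)$ is $\gamma$.

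The projection $p:E\to F$ has fiber $\coprod_nB\Sigma_n$ over the base point. We use the group completion theorem in
the form of \cite{md},\cite{ms}. Pass to the limit over the operation of adding a new point with label 1. Then $p$
becomes a homology fibration over $F$, and over each $F_k$, with fiber $\Z\times B\Sigma_\infty$, and its total space
over $F$ is contractible. So in the limit $p^{-1}(F_5)$ has the homology of the homotopy fiber of $F_5\to F$,
compatibly with the homology equivalence $\Z\times B\Sigma_\infty\to\Omega F$.
Since $g$ lies in $F_5$, its adjoint $S^7\to\Omega F$ is null-homotopic in this homotopy fiber.
Hence for large $n$ the Hurewicz image of $\gamma$ is represented by a class $\tau\in H_7(B\Sigma_n)$ that vanishes
in $p^{-1}(F_5)$.

Let $D\su[0,1]^8$ be the set of points with at most five coordinates different from 1, and let $D_0\su D$ be the subset
where some coordinate is 0. Then $D$ is the cone on $D_0$ with apex $(1,\dots,1)$, and radial projection of the vector
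$(1-s_i)$ identifies $D_0$ equivariantly with $\Delta$. Let $Y=(E\Sigma_8)_+\wedge_{\Sigma_8}D/D_0$, where $E\Sigma_8$
is the space of ordered 8-tuples of distinct points of $\R^\infty$.

A configuration in $p^{-1}(F_5)$ has at most five labels different from 1, so each of its 8-point subsets is a point
of $Y$. As in the James--Hopf maps of \cite{sn}, the sum of all these subsets defines a map from $p^{-1}(F_5)$ to the
infinite symmetric product of $Y$. It is continuous, since a subset tends to the base point when one of its labels tends
to 0. It induces a homomorphism
$$H_7(p^{-1}(F_5))\to H_7(Y)=H_7^{\Sigma_8}(D,D_0).$$
On $H_7(B\Sigma_n)$ this is $j$ followed by the inclusion of the apex. So $j\tau\in H_7(B\Sigma_8)=H_7^{\Sigma_8}(D)$
vanishes in $H_7^{\Sigma_8}(D,D_0)$, and therefore comes from $D_0$.
\end{proof}

The remaining ingredient is purely cohomological, and will be proved in Section \ref{van}.

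\begin{prop}\label{vanish}
The image of $4c$ in $H^8_{\Sigma_8}(\Delta)$ is zero.
\end{prop}

\begin{proof}[Proof of Theorem \ref{odd}]
Since $\Delta$ is 4-dimensional, $H^7_{\Sigma_8}(\Delta;\Q)=0$, and so the Bockstein is injective on
$H^7_{\Sigma_8}(\Delta;\Q/\Z_{(2)})$. By Proposition \ref{vanish}, $4\hc$ vanishes on the image of
$H_7^{\Sigma_8}(\Delta)$. For an immersion of multiplicity at most 5, Lemmas \ref{transfer} and \ref{lift} then give
$4\hc(\tau)=4\hc(j\tau)=0$. By Lemma \ref{order} the immersion is not odd.
\end{proof}

\section{Thin cobordisms}\label{thin}

A map or regular homotopy will be called \emph{good} if its multiplicity is at most 6.
For a good immersion $f$ of a closed 6-manifold in $\R^7$, we denote by $[f]$ its class under good regular homotopy.
Our goal is to show that $[\iota]=[-\iota]$. From now on 7-manifolds are oriented, and their immersions in $\R^7$
preserve orientation.

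\begin{lemma}\label{gp}
Let $U$ be a 7-manifold, and let $X\su K\su O\su U\times[a,b]$, with $X,K$ compact and $O$ open. Let $\Phi_t$ be a
family of immersions of the slices of $O$ in $\R^7$, which is good on each slice of $X$. Suppose that $K$ is covered by
finitely many submanifolds that submerse to $[a,b]$ with fibers of dimension at most 6, and that $K-X$ is covered by
finitely many such submanifolds with fibers of dimension at most 4. Then after an arbitrarily small perturbation,
$\Phi_t$ is good on each slice of a neighborhood of $K$.
\end{lemma}

\begin{proof}
Consider 7-tuples of distinct points in a common slice, each lying on one of the given submanifolds, and at least one
lying on a submanifold of the second kind. They form finitely many manifolds of dimension at most $1+6\cdot6+4=41$.
The diagonal in $(\R^7)^7$ has codimension 42. By multijet transversality, after a small perturbation no such tuple
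is mapped to a single point. Nor is any 7-tuple in a slice of $X$, since a small perturbation remains good on $X$.
So the family is good on the slices of $K$, and hence on those of a neighborhood.
\end{proof}

\begin{lemma}\label{shrink}
Let $U$ be a compact 7-manifold with no closed component, obtained from $U_0$ by attaching handles of index at most 4.
Every path of immersions $U\to\R^7$ that are good on $U_0$ can be deformed, through such paths, to a path of good
immersions. An endpoint which is good stays good during the deformation.
\end{lemma}

\begin{proof}
Choose a handle decomposition of $U_0$ with no 7-handles, and extend it by the given handles. The downward flow $\psi_s$
of an associated Morse function embeds $U$ in itself and $U_0$ in itself. The compact set $L=\bigcap_s\psi_s(U)$
is the union of the descending manifolds of the critical points. These have dimension at most 6, and those that leave
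$U_0$ have dimension at most 4. Perturb the path $\Phi_t$ by Lemma \ref{gp}, with $K=L\times[0,1]$ and
$X=(L\cap U_0)\times[0,1]$. Then deform it through the paths $\Phi_t\circ\psi_s$, which are good once $s$ is large.
\end{proof}

\begin{dfn}\label{dthin}
A 7-dimensional cobordism $C$ from $M$ to $M'$ is \emph{thin} if it is obtained from $M\times[0,1]$ by attaching handles
of index at most 4. A \emph{thin manifold} is a thin cobordism with $M=\emptyset$.
An immersion $\Phi:C\to\R^7$ is \emph{admissible} if it is good on $M$.
For admissible $\Phi$ we define $\pa\Phi=[\Phi'|_{M'}]$, where $\Phi'$ is any good immersion joined to $\Phi$ by a path of
admissible immersions.
\end{dfn}

Lemma \ref{shrink}, with $U_0$ a narrow collar of $M$, shows that $\Phi'$ exists and that $\pa\Phi$ does not depend on
its choice. So $\pa\Phi$ is constant along paths of admissible immersions. By (I), every good regular homotopy of
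$\Phi|_M$ extends to such a path. We call this \emph{dragging} $\Phi$.

\begin{lemma}\label{glue}
Let $A$ be a thin manifold and $C$ a thin cobordism from $\pa A$ to $M'$. Let $\alpha$ be an immersion of $A$, and $\Phi$
an admissible immersion of $C$, with $\pa\alpha=[\Phi|_{\pa A}]$. Then $A\cup C$ has an immersion $\alpha^+$ with
$\pa\alpha^+=\pa\Phi$.
\end{lemma}

\begin{proof}
Make $\alpha$ good, and drag $\Phi$ until it agrees with $\alpha$ on $\pa A$. Both preserve orientation, so after
straightening near $\pa A$ they form an immersion $\alpha^+$. By Lemma \ref{shrink} it can be made good through
immersions which are good on $A$. These restrict to admissible immersions of $C$.
\end{proof}

\section{A reversible splitting}\label{split}

\begin{dfn}
Let $W$ be a closed connected 7-manifold. A splitting $W=A\cup_MV$ along a hypersurface $M$ is \emph{reversible} if $A$
and $V$ are thin manifolds, and there are immersions $\alpha:A\to\R^7$ and $\beta:V\to\R^7$ with $\pa\alpha=\pa\beta$.
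\end{dfn}

Since $A$ and $V$ lie on opposite sides of $M$, a regular homotopy from $\alpha|_M$ to $\beta|_M$ turns $M$ inside out.
Together with $\alpha$ and $\beta$ it trivializes $TW$, and framed surgery on $W$ will refer to this trivialization.

We obtain a first example from the figure eight construction of Koschorke \cite{ko}. Let $N$ be a closed 6-manifold
immersed in $\R^8$ with a unit normal field $v$. At each point $x$ let $\pm w$ be the unit normals orthogonal to $v$,
and draw the curve
$$x+\epsilon(\sin2\theta\,w+\cos\theta\,v).$$
For small $\epsilon$ these curves form an immersed hypersurface $W(N)$. It is a circle bundle over $N$ with a section,
and its multiplicity is at most twice that of $N$. The normal to the curve,
$$\sin\theta\,w+2\cos2\theta\,v,$$
is unchanged by $(w,\theta)\mapsto(-w,-\theta)$, so $W(N)$ is oriented. As $\epsilon\to0$, the normal direction of $W(N)$
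tends uniformly to the direction of this vector. Note that this vector is never a negative multiple of $v$.

\begin{lemma}\label{n6}
There is a closed connected 6-manifold $N$ of odd Euler characteristic, immersed in $\R^8$ with a normal field and with
multiplicity at most 3.
\end{lemma}

\begin{proof}
Since $\R P^7$ is parallelizable, $\R P^6$ immerses in $\R^7$, and so in $\R^8$ with a normal field. Make this immersion
generic. It then has multiplicity at most 4, and finitely many quadruple points. These are precisely the 8-fold points
of $W(\R P^6)$, and the eight sheets through each of them are transverse. By the theorem of Eccles \cite{ec} quoted in
Section \ref{intro}, their number is even.

Given two quadruple points, choose charts $(\R^2)^4$ around them in which the branches are the subspaces $z_i=0$ and,
after a homotopy, the normal fields point along the first axis of each $\R^2$. This model has an orientation reversing
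symmetry, so we may take the two charts to have opposite orientations. Remove their unit balls from
$S^8=\R^8\cup\infty$ and identify the boundary spheres by means of the charts. We get an immersion in $S^1\times S^7$
with a normal field and two fewer quadruple points. The parity of its Euler characteristic is unchanged.
The image has codimension 2, so it misses a circle isotopic to $S^1\times\{pt\}$, and surgery on this circle turns the
ambient manifold back into $S^8$. Remove all quadruple points in this way, and keep one component of odd Euler
characteristic.
\end{proof}

\begin{lemma}\label{w7}
There is a closed connected 7-manifold $W$ with $\kappa(W)=1$, and a good immersion $W\to\R^8$ whose unit normal is
never $-e_8$.
\end{lemma}

\begin{proof}
Take $N$ from Lemma \ref{n6}, perturbed so that $e_8$ is normal to it at only finitely many points. Deform $v$ to equal
$e_8$ at these points, and let $W=W(N)$. The limiting normal direction is never $-e_8$, so neither is the normal of $W$
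when $\epsilon$ is small. Since the circle bundle has a section, the mod 2 Betti numbers satisfy
$b_i(W)=b_i(N)+b_{i-1}(N)$. Hence $\kappa(W)\equiv b_3(N)\equiv\chi(N)\equiv1$.
\end{proof}

\begin{prop}\label{first}
The manifold $W$ of Lemma \ref{w7} has a reversible splitting.
\end{prop}

\begin{proof}
Write the immersion as $(\pi,u):W\to\R^7\times\R$ and its unit normal as $(n,n_8)$. We may assume that $u$ is a Morse
function, with values in $(a,b)$. Choose $q>0$ so large that $q|n|^2+n_8>0$ everywhere, and put
$$\Phi_t(x)=\pi(x)-q\,(u(x)-t)\,n(x),\qquad t\in[a,b].$$
Let $\Gamma\su W\times[a,b]$ be the graph of $u$. At a point of $\Gamma$ we have $d\Phi_t=d\pi-qn\,du$. This is the
differential of $(\pi,u)$ followed by projection along $(qn,1)$, and by the choice of $q$ this vector is not tangent to
$W$. So $\Phi_t$ is an immersion near $\Gamma$. We orient $W$ so that it preserves orientation. On $\Gamma$ we have
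$\Phi_t=\pi$, so $\Phi_t$ is good on each slice of $\Gamma$.

By the rearrangement theorem (\cite{mi}, Section 4), there is a gradient-like field $\zeta$ for $u$ which is also
gradient-like for a self-indexing Morse function. The middle level $M$ of that function splits $W$ into $A$,
containing the critical points of index at most 3, and $V$, containing the others. Both are thin, and along $M$ the
field $\zeta$ points into $V$. Let
$$K=\{(x,t):x\in A,\ u(x)\geq t\}\ \cup\ \{(x,t):x\in V,\ u(x)\leq t\}.$$
This compact connected set contains $\Gamma$ and $M\times[a,b]$. Its slices at $a$ and $b$ are $A$ and $V$.

We extend $\Phi_t$ from a neighborhood of $\Gamma$ to a family of immersions on a neighborhood of $K$.
Choose regular values $a=t_0<\dots<t_m=b$ so close together that for $t\in[t_{i-1},t_i]$ the formula for $\Phi_t$ gives
an immersion near the slab $u^{-1}[t_{i-1},t_i]$. Let $U_i$ be the set $\{u\geq t_{i-1}\}$, with small balls removed
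around those local maxima that lie above $t_i$. It is obtained from the slab by attaching handles of index at most 6.
We define $\Phi_t$ on $U_i$ for $t\in[t_{i-1},t_i]$, by downward induction on $i$. At $t=t_i$ it is given by the
formula on the slab and by the previous step above the slab, and (I) continues it down to $t=t_{i-1}$.
Below the slabs we do the same by upward induction, removing balls around local minima.
The maxima lie in $V$ and the minima in $A$, so the resulting family is defined near $K$.

Now let $\psi_s$ be the flow on $W\times[a,b]$ of the field $-(u-t)\zeta$. It preserves slices, fixes $\Gamma$, and maps
$K$ into itself for $s\geq0$. Let $L=\bigcap_s\psi_s(K)$. If $(x,t)\in L$ and $u(x)>t$, then the upward trajectory of
$x$ stays in $A$, so $x$ lies on the descending manifold of a critical point of index at most 3. If $u(x)<t$, then
likewise $x$ lies on the ascending manifold of a critical point of index at least 4. All these manifolds have dimension
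at most 3, and they contain the critical points. Away from the critical points, $\Gamma$ submerses to $[a,b]$.
So Lemma \ref{gp} applies to $\Gamma\su L$. After perturbing, and for large $s$, the family $\Phi_t\circ\psi_s$ is good
on every slice of $K$. At $t=a$ and $t=b$ it gives good immersions of $A$ and $V$, and on $M\times[a,b]$ it gives a good
regular homotopy between their boundaries.
\end{proof}

\section{Proof of main result}\label{prf}

We now simplify the splitting until both of its sides are balls. We begin with the homotopy groups in dimensions 1 and 2.

\begin{lemma}\label{low}
Let $W=A\cup_MV$ be reversible, let $k\in\{2,3\}$, and let $S\su M$ be an embedded $(k-1)$-sphere. Then there is a
reversible splitting $W'=A'\cup_{M'}V'$ with $\kappa(W')=\kappa(W)$ and $A'\simeq(A\cup_SD^k)\vee S^{6-k}$.
\end{lemma}

\begin{proof}
The normal bundle of $S$ in $M$ is trivial. Frame it so that the trivialization of $TW$ extends over a $k$-handle
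attached along $S$. This is possible because $\pi_1SO(5)\to\pi_1SO(7)$ is onto and $\pi_2SO(7)=0$.
Let $S'$ be a parallel copy of the framed sphere $S$.

Form $U$ from $M\times[-1,1]$ by attaching a $k$-handle $h$ along $S\times\{1\}$ and a $k$-handle $h'$ along
$S'\times\{-1\}$. Here the positive direction points from $A$ to $V$. The boundary components $M_+$ and $M_-$ of $U$ are
the results of surgery on $M$ along $S$ and along $S'$. Let $M'$ be the result of both surgeries. Since $S$ and $S'$ are
disjoint, $M'$ embeds in $U$ and divides it into cobordisms $C_\pm$ from $M_\pm$ to $M'$. The cobordism $C_+$ has a
single $k$-handle, attached along $S'$, and $C_-$ has a single $k$-handle, attached along $S$.

By (I) and Lemma \ref{shrink} there is a good immersion $\Phi$ of $U$ with $[\Phi|_M]=\pa\alpha=\pa\beta$.
By Lemma \ref{glue}, the thin manifold $A^+=A\cup h$ has a good immersion $\alpha^+$ with
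$[\alpha^+|_{M_+}]=[\Phi|_{M_+}]$. Drag $\Phi|_{C_+}$ to an immersion $\Psi$ that agrees with $\alpha^+$ on $M_+$.

The framed sphere $S'$ is trivial in $M_+$, since it bounds a disc parallel to the core of $h$. Pushing the interior of
this disc into $A^+$ gives an embedding $\eta:C_+\to A^+$ which is the identity on $M_+$. By (I), the immersions $\Psi$
and $\alpha^+\circ\eta$ differ, up to regular homotopy rel $M_+$, by an element of $\pi_kSO(7)$. For $k=2$ this group is
zero. For $k=3$ the map $\pi_3SO(4)\to\pi_3SO(7)$ is onto, so we can make the difference zero by twisting $\eta$ in the
directions normal to the core of the handle. Let $A'$ be the closure of $A^+-\eta(C_+)$, with boundary identified with
$M'$ by $\eta$, and let $\alpha'=\alpha^+|_{A'}$. Then
$$\pa\alpha'=\pa(\alpha^+\circ\eta)=\pa\Psi=[\Phi|_{M'}].$$
Removing a boundary-parallel $k$-disc has the same effect as attaching a trivial $(6-k)$-handle. So $A'$ is thin and has
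the stated homotopy type.

The same argument, applied to $V^+=V\cup h'$ and $C_-$, gives a thin manifold $V'$ with $V^+=V'\cup C_-$, and an
immersion $\beta'$ with $\pa\beta'=[\Phi|_{M'}]$. Thus $W'=A'\cup_{M'}V'$ is reversible.

It remains to compare $\kappa$. Let $W^*$ be the result of the framed surgery on $W$ along $S'$. It is the union of $V^+$
and of $A$ with a handle attached along $S'$. Transfer $C_-$ from the first piece to the second, and reorder the two
disjoint handles. This gives
$$W^*=A^+\cup_{M_+}C_+\cup_{M'}V'=A'\cup_{M'}(C_+\cup_{M_+}C_+)\cup_{M'}V'.$$
So $W^*$ is also obtained from $W'$ by one surgery, along the belt sphere of the handle of $C_+$. This surgery is framed,
because $\alpha'$ extends over $A'\cup C_+=A^+$. By (III), $\kappa(W)=\kappa(W^*)+1=\kappa(W')$.
\end{proof}

\begin{lemma}\label{ball}
There is a reversible splitting $W=B\cup V$ in which $B$ is a ball and $\kappa(W)=1$.
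\end{lemma}

\begin{proof}
A thin manifold is built on its boundary by handles of index at least 3, so $\pi_i(M)\to\pi_i(A)$ is onto for $i\leq2$.
Starting from Proposition \ref{first}, we can therefore apply Lemma \ref{low} finitely many times, first with $k=2$ and
then with $k=3$, until $A$ is 2-connected. Let $\alpha$ be good, and let $B\su\inte A$ be a ball. By (II), $A-\inte B$ is
a thin cobordism from $M$ to $\pa B$. By Lemma \ref{glue}, the thin manifold $V\cup(A-\inte B)$ has an immersion
$\beta^+$ with $\pa\beta^+=[\alpha|_{\pa B}]$.
\end{proof}

Surgeries in dimension 3 can be made without changing the boundary, provided that we make an even number of them.

\begin{lemma}\label{pairs}
Let $V$ be a thin manifold with boundary $S^6$, framed by an immersion $\beta$. Let $V'$ be obtained from $V$ by framed
surgeries on $2r$ disjoint 3-spheres. Then $V'$ is thin, and has an immersion $\beta'$ with $\pa\beta'=\pa\beta$.
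\end{lemma}

\begin{proof}
We may assume that $\beta$ is good. Let $X\su\inte V$ be a boundary connected sum of $2r$ copies of $S^3\times D^4$,
obtained by joining neighborhoods of the surgery regions along a tree. Let $X'$ be the result of performing the
surgeries on $X$. Both are thin, and $\pa X'=\pa X$.

Let $Z$ be the connected sum of $r$ copies of $S^4\times S^4$, with two open discs removed. It is a parallelizable
cobordism between two 7-spheres, and has $2r$ handles, all of index 4. Embed $X$ in the lower sphere so that the surgery
regions become the attaching regions of these handles, and let $Y$ be the closure of its complement. The two spheres are
then $X\cup Y$ and $X'\cup Y$. Choose a ball $D\su\inte Y$. Identify each sphere, less the center of $D$, with $\R^7$, in
such a way that the two identifications agree on $D$. This gives embeddings $i:X\to\R^7$ and $i':X'\to\R^7$, and two
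embeddings of $Y^\circ=Y-\inte D$ that agree on $\pa D$. Up to homotopy, all four induce the stable framings
restricted from $Z$.

The stable framings of $X$ induced by $i$ and by $\beta$ both extend over the 4-handles. Since $X$ has the homotopy type
of a wedge of the attaching spheres, and $\pi_3SO(7)$ is stable, (I) shows that $i$ and $\beta|_X$ are regularly
homotopic. Hence $[\beta|_{\pa X}]=[i|_{\pa X}]$.

The manifold $Y$ is simply connected, and by Alexander duality its reduced homology is free and lies in dimension 3.
So up to homotopy $Y^\circ$ is obtained from $\pa D$ by attaching 3-cells, and by (II) it is a thin cobordism from
$\pa D$ to $\pa X$. By (I), its two embeddings are regularly homotopic rel $\pa D$. Hence
$[i|_{\pa X}]=[i'|_{\pa X}]=\pa i'$.

Finally, $V$ is 2-connected, being thin with boundary $S^6$. By general position so is $C=V-\inte X$, and by (II),
$C$ is a thin cobordism from $\pa X$ to $\pa V$. Apply Lemma \ref{glue} to $i'$ and $\beta|_C$, noting that
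$V'=X'\cup C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound follows from Lemma \ref{cap} and Theorem \ref{odd}.

For the upper bound, take $W=B\cup V$ as in Lemma \ref{ball}. By (IV), framed surgeries on disjoint 3-spheres in $V$ turn
$W$ into a homotopy sphere, and further such surgeries turn it into the standard $S^7$. Since
$\kappa(W)=1=\kappa(S^7)$, the total number of surgeries is even, by (III). By Lemma \ref{pairs} the resulting splitting
$S^7=B\cup V'$ is reversible.

By the disc theorem we may assume that $B$ and $V'$ are the two hemispheres. Map each of them diffeomorphically onto the
unit ball of $\R^7$, by a map which is the identity on the equator. Exactly one of these two maps reverses orientation,
and we compose that one with $-1$. Any two orientation preserving immersions of a ball are regularly homotopic, so
$\pa\alpha$ and $\pa\beta'$ can be computed from these two embeddings. They are therefore $[\iota]$ and $[-\iota]$ in
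some order. Thus $[\iota]=[-\iota]$, that is, there is an eversion of multiplicity at most 6.
\end{proof}

By Lemma \ref{cap}, this eversion also shows that Theorem \ref{odd} is sharp. The number 6 enters the two halves of the
proof for different reasons. In the upper bound it is the least multiplicity for which the dimension count of Lemma
\ref{gp} allows handles of index 4. In the lower bound, as we will now see, what matters is that a set of five elements
cannot contain three disjoint pairs.

\section{The vanishing of $4c$}\label{van}

In this section we prove Proposition \ref{vanish}. Group the coordinates of $\R^8$ into four pairs $(x_i,x_i')$, and let
$G=\Z/2\wr\Sigma_4$ be the subgroup of $\Sigma_8$ that preserves this grouping. Its index is 105, so after localizing at
2 it is enough to show that $4c$ vanishes in $H^8_G(\Delta)$.

On $G$ we have $\rho=\Lambda\oplus P$. Here $\Lambda$ has coordinates $y_i=x_i-x_i'$, on which $G$ acts by signed
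permutations, and $P$ is the permutation representation of $\Sigma_4$. Let $\Z_\Lambda$ be the orientation module of
$\Lambda$, and let $e=e(\Lambda)\in H^4(BG;\Z_\Lambda)$ be its Euler class. In positive dimensions the 2-local cohomology
of $\Sigma_4$ is killed by 4. So the Whitney formula gives
$$4c=4c_4(\Lambda\otimes\C)=\pm4e^2.$$

Let $T\su\Delta$ be the set where $x_i=x_i'$ for all $i$. At a point of $T$ at most two of the four pairs are nonzero.
So $T$ is the 1-skeleton of a tetrahedron, on which $G$ acts through $\Sigma_4$.

\begin{lemma}\label{graph}
The class $4e$ vanishes in $H^4_G(T;\Z_\Lambda)$.
\end{lemma}

\begin{proof}
Let $O_1\su T$ be the complement of the midpoints of the edges, and $O_2$ the complement of the vertices.
Each of $O_1$ and $O_1\cap O_2$ deformation retracts equivariantly to a single orbit. In both cases the stabilizer of a
suitable point of the orbit contains the transposition of $x_1$ and $x_1'$ as a central element. This element acts by
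$-1$ on $\Z_\Lambda$. It follows that $H^*_G(O_1;\Z_\Lambda)$ and $H^*_G(O_1\cap O_2;\Z_\Lambda)$ are killed by 2.

The equivariant cohomology of $O_2$ is that of the open edge joining the vertices 1 and 2, taken with respect to its
stabilizer. For this group $\Lambda=\Lambda'\oplus\Lambda''$, with coordinates $(y_1,y_2)$ and $(y_3,y_4)$. The map
$$(y_1,y_2)\mapsto(y_1^2-y_2^2,\ 2y_1y_2)$$
is an equivariant proper map of degree 2 from $\Lambda'$ to a sum $L_1\oplus L_2$ of two real lines. Pulling back Thom
classes gives $e(L_1)e(L_2)=2e(\Lambda')$. So on $O_2$,
$$2e=e(L_1)\,e(L_2)\,e(\Lambda'').$$

The function $x_1-x_2$ on the edge is an equivariant section of $L_1$, and vanishes only at the midpoint.
So $e(L_1)$ lifts to a class relative to $O_1\cap O_2$. Multiplying this lift by $e(L_2)e(\Lambda'')$ gives an element of
$$H^4_G(O_2,O_1\cap O_2;\Z_\Lambda)=H^4_G(T,O_1;\Z_\Lambda).$$
Let $\delta$ be its image in $H^4_G(T;\Z_\Lambda)$. The Euler class of a real line bundle is killed by 2, so the factor
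$e(L_2)$ shows that $2\delta=0$.

The classes $2e$ and $\delta$ agree on $O_2$, and both vanish on $O_1$. By the Mayer--Vietoris sequence, $2e-\delta$ comes
from $H^3_G(O_1\cap O_2;\Z_\Lambda)$, and so is killed by 2. Hence $4e=2\delta=0$.
\end{proof}

The coordinates $y_i$ define an equivariant section of $\Lambda$ over $\Delta$ whose zero set is $T$, so $e$ vanishes on
$\Delta-T$. The set $T$ is an invariant subcomplex of the barycentric subdivision of $\Delta$, so it is an equivariant
deformation retract of an open neighborhood. By Lemma \ref{graph}, $4e$ vanishes on this neighborhood. These two open sets
cover $\Delta$, and therefore the product $e\cdot4e$ vanishes on $\Delta$. This proves Proposition \ref{vanish}.

\end{document}
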